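\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\del}{\partial}
\newcommand{\lap}{\Delta}
\newcommand{\grad}{\nabla}
\newcommand{\dv}{\grad\cdot}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[A short proof of coercivity for extended Stokes]
{A short proof of coercivity for the extended Stokes operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

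\begin{abstract}
Iyer, Pego and Zarnescu showed that the extended Stokes operator with no-slip
boundary conditions is coercive for a suitable $H^1$-equivalent inner product.
Their proof rests on the commutator estimate of Liu, Liu and Pego and on a
spectral analysis of the operator. We prove the theorem from scratch, using two
integrations by parts against one explicit matrix-valued multiplier. The
argument covers every bounded $C^3$ domain in every dimension, gives a universal
coercivity constant, and recovers the sharp commutator estimate on the way.
Global existence for the extended Navier-Stokes system, for small data or for
small divergence in 2D, follows by a single contraction argument.
\end{abstract}
\maketitle

\section{Introduction}

In incompressible flow the pressure does no work, since gradients are orthogonal
to the velocity. Numerical methods that compute the pressure from a Poisson
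problem give up exact incompressibility, and this orthogonality is lost with it.
Any energy estimate must then show that the viscosity is strong enough to absorb
the pressure. This article gives a short proof that it is.

The setting is the extended Navier-Stokes system
\begin{equation}\label{eqnENS}
\left\{
\begin{aligned}
\del_t u+P(u\cdot\grad u)-\lap u+\grad p_s(u)&=0 &&\text{in }\Omega,\\
u&=0 &&\text{on }\del\Omega,\\
u&=u_0 &&\text{at }t=0.
\end{aligned}\right.
\end{equation}
Throughout, $\Omega\subset\R^d$ is a bounded, connected domain with $C^3$
boundary and outward unit normal $\nu$. The Leray projection $P$ is the
orthogonal projection of $L^2(\Omega,\R^d)$ onto $(\grad H^1(\Omega))^\perp$,
and the \emph{Stokes pressure} is given by
\begin{equation}\label{eqnPs}
\grad p_s(u)=(I-P)(\lap u-\grad\dv u).
\end{equation}
No constraint is placed on $\dv u$, and the divergence-free solutions are
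exactly those of the usual Navier-Stokes equations. Local well-posedness is due
to Grubb and Solonnikov~\cite{GS} and, by energy methods, to Liu, Liu and
Pego~\cite{LLP}.

Iyer, Pego and Zarnescu~\cite{IPZ} found that the linear part
of~\eqref{eqnENS} fails to be positive in $L^2$. Their main result restores
coercivity by changing the inner product, and they deduced global existence and
stability theorems from it. Later, Ignatova et al.~\cite{IIKPZ} constructed
global weak solutions without any smallness assumption, by a method that
bypasses coercivity.

The proof of coercivity in~\cite{IPZ} has two layers. The deeper one is the
commutator estimate of~\cite{LLP}, by which $\norm{\grad p_s}_{L^2}^2$ is at
most about half of $\norm{\lap u}_{L^2}^2$, up to lower order terms. A first
version~\cite{LLP0}, with $2/3$ in place of $1/2$, used eigenfunction expansions
on $\del\Omega$. The sharp version~\cite{LLP,LLP2} compares the normal and
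tangential derivatives of a harmonic function in a thin tube along the boundary,
and combines this with a decomposition of the velocity. (See
\cite[Appendix~A]{AWZ} for the size of the lower order term, and~\cite{CP} for
the failure of the estimate at corners.) The second layer is needed because the
energy calculation in~\cite{IPZ} assumes an extra boundary condition. Removing
it takes a resolvent estimate, a Neumann series, the spectral theory of
operators with compact resolvent, and a density argument.

We shorten the first layer and remove the second. Two ideas are taken from Liu,
Liu and Pego: only the tangential part of the velocity generates Stokes
pressure, and a harmonic gradient divides its energy evenly between the normal
and tangential directions near the boundary. The standard tool for comparisons
of the latter kind is Rellich's identity~\cite{Rellich}. Our simplification is
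to express both ideas through the \emph{same symmetric matrix field} $M$,
defined on all of $\Omega$. With $g=\grad p_s(u)$ they become
\[
\int_\Omega\abs{g}^2=\int_\Omega\lap(Mu)\cdot g
\qquad\text{and}\qquad
\int_\Omega\abs{Mg}^2\leq\Bigl(\frac12+\delta\Bigr)\int_\Omega\abs{g}^2 .
\]
Moving $M$ from $u$ to $g$ and applying the Cauchy-Schwarz inequality gives the
commutator estimate. No integral is ever split between a tube and its
complement. A second use of Cauchy-Schwarz then gives coercivity, for the inner
product of~\cite{IPZ}, directly on the whole domain of the operator.

\section{Main results}

\subsection{Coercivity under the adjusted inner product.}
We write $\ip{\cdot}{\cdot}$ and $\norm{\cdot}$ for the inner product and norm
of $L^2(\Omega)$, sum over repeated indices, and put
$V=H^2\cap H^1_0(\Omega,\R^d)$. The \emph{extended Stokes operator}
$A\colon V\to L^2$ is
\begin{equation}\label{eqnA}
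Au=-\lap u+\grad p_s(u)=-P\lap u-\grad\dv u .
\end{equation}
For $f\in L^2(\Omega,\R^d)$, let $Q(f)\in H^1$ be the function of mean zero with
$\grad Q(f)=(I-P)f$. Given $\epsilon,C_\epsilon>0$, the adjusted inner product
on $H^1$ is
\begin{equation}\label{eqnIP}
\ip{u}{f}_\epsilon=\ip{u}{f}+\epsilon\ip{\grad u}{\grad f}
+C_\epsilon\ip{Q(u)}{Q(f)} .
\end{equation}
When $u\in V$ and $f\in H^1_0$, this equals
\begin{equation}\label{eqnPairing}
\ip{u}{f}_\epsilon=\ip{u-\epsilon\lap u}{f}+C_\epsilon\ip{Q(u)}{Q(f)} ,
\end{equation}
and~\eqref{eqnPairing} is the unique continuous extension from $V\times H^1_0$
to $V\times L^2$. As $Au$ is in general only square integrable,
$\ip{u}{Au}_\epsilon$ always refers to~\eqref{eqnPairing}. This is the quantity
estimated in~\cite{IPZ}, where it arises as a limit along fields $u_k\to u$ in
$H^2$ with $Au_k\in H^1_0$. See also the remark closing
Section~\ref{sxnCoercivity}.

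\begin{theorem}[$H^1$-equivalent coercivity]\label{thmMain}
There is $\epsilon_0=\epsilon_0(\Omega)>0$ such that, whenever
$0<\epsilon\leq\epsilon_0$ and $C_\epsilon\geq3/\epsilon$, every $u\in V$
satisfies
\begin{equation}\label{eqnMain}
\ip{u}{Au}_\epsilon\geq\frac1{10}\Bigl(\norm{\grad u}^2
+\epsilon\norm{\lap u}^2+C_\epsilon\norm{\grad Q(u)}^2\Bigr).
\end{equation}
Moreover, with positive constants $c=c(\Omega)$ and
$C'_\epsilon=C'_\epsilon(\Omega,\epsilon,C_\epsilon)$,
\begin{equation}\label{eqnMain2}
\ip{u}{Au}_\epsilon\geq\frac1c\ip{u}{u}_\epsilon
\qquad\text{and}\qquad
\ip{u}{Au}_\epsilon\geq\frac1{C'_\epsilon}\ip{\grad u}{\grad u}_\epsilon ,
\end{equation}
where $\ip{\grad u}{\grad u}_\epsilon=\ip{\del_ju}{\del_ju}_\epsilon$ is
computed from~\eqref{eqnIP}.
\end{theorem}

This is \cite[Proposition~2.2]{IPZ}, with the explicit values $1/10$ and
$3/\epsilon$ in place of constants depending on the domain. The entire proof is
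in Section~\ref{sxnCoercivity}.

\subsection{Global existence for the nonlinear system.}
By a \emph{global strong solution} we mean a solution that belongs to
$L^2(0,T;V)\cap H^1(0,T;L^2)$ for every $T>0$. Let $P_0$ be the projection of
$H^1_0$ onto its divergence-free subspace that is orthogonal for
$\ip{\grad\,\cdot}{\grad\,\cdot}$. The two existence theorems of~\cite{IPZ} read
as follows.

\begin{corollary}[Small data, or small divergence in 2D]\label{clyExistence}
Let $u_0\in H^1_0$. There are positive constants $V_0=V_0(\Omega)$ and
$U_0=U_0(\Omega,\norm{P_0u_0}_{H^1})$ such that~\eqref{eqnENS} has a global
strong solution in each of the following cases:
\begin{enumerate}
\item $d\in\{2,3\}$ and $\norm{u_0}_{H^1}<V_0$;
\item $d=2$ and $\norm{\dv u_0}<U_0$.
\end{enumerate}
This solution satisfies $u\in C([0,\infty);H^1_0)$ and
$\dv u\in C^\infty((0,\infty)\times\Omega)$.
\end{corollary}

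Section~\ref{sxnExistence} derives both cases from Theorem~\ref{thmMain} at
once. It needs no separate local existence theory for~\eqref{eqnENS}.

\section{Coercivity by a boundary multiplier.}\label{sxnCoercivity}

Here we construct the multiplier, establish its two properties, and deduce
Theorem~\ref{thmMain}.

\subsection{The multiplier.}
The distance to $\del\Omega$ is $C^3$ near $\del\Omega$
\cite[Lemma~14.16]{GT}. Compose it with a smooth function that has slope in
$[0,1]$, is the identity near $0$, and is constant beyond a small threshold.
This produces $\rho\in C^3(\bar\Omega)$, positive in $\Omega$ and zero on
$\del\Omega$, whose gradient $n=\grad\rho$ satisfies $\abs{n}\leq1$ in $\Omega$
and $n=-\nu$ on $\del\Omega$. For $s>0$ put
\begin{equation}\label{eqnM}
M=e^{-\rho/s}\bigl(\abs{n}^2I-n\otimes n\bigr).
\end{equation}
Then $M\in C^2(\bar\Omega)$ is symmetric, $0\leq M\leq I$, and
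$M=I-\nu\otimes\nu$ on $\del\Omega$.

Fix $u\in V$ and write $g=\grad p_s(u)\in L^2$. Both $\lap u-\grad\dv u$ and its
Leray projection are divergence free, so $\dv g=0$ by~\eqref{eqnPs}. Thus $g$ is
the gradient of a harmonic function, and is smooth inside $\Omega$.

The first lemma is the reduction to tangential velocities from~\cite{LLP0,LLP}.

\begin{lemma}\label{lmaTangential}
We have $\norm{g}^2=\ip{\lap(Mu)}{g}$.
\end{lemma}

\begin{proof}
Let $v=Mu$ and $z=u-v$, both of which lie in $V$. Since $u$ vanishes on
$\del\Omega$, the trace of $\del_ju$ is $a\nu_j$, where $a=\del u/\del\nu$.
Hence
\[
\dv v=(Ma)\cdot\nu=0
\qquad\text{and}\qquad
\del_jz_i=(a\cdot\nu)\,\nu_i\nu_j
\qquad\text{on }\del\Omega .
\]
So $\dv v$ and $\omega_{ij}=\del_jz_i-\del_iz_j$ belong to $H^1_0$. Now
\begin{equation}\label{eqnSplit}
(\lap u-\grad\dv u)_i=\lap v_i-\del_i(\dv v)+\del_j\omega_{ij}.
\end{equation}
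The last two terms are orthogonal to $g$. To see this, approximate $\dv v$ and
the antisymmetric matrix $\omega$ in $H^1$ by test functions, integrate by
parts, and use $\dv g=0$ and $\del_jg_i=\del_ig_j$. Finally, $g$ is an
orthogonal projection of the left side of~\eqref{eqnSplit}, so its inner product
with that side is $\norm{g}^2$.
\end{proof}

The second lemma is Rellich's identity, applied to a vector field of size $s$.

\begin{lemma}\label{lmaRellich}
We have $\norm{Mg}^2\leq(\frac12+\kappa s)\norm{g}^2$, where $\kappa$ depends
only on $\Omega$.
\end{lemma}

\begin{proof}
The matrix $T=\abs{g}^2I-2g\otimes g$ is integrable, and
\[
\del_jT_{ij}=2g_j(\del_ig_j-\del_jg_i)-2g_i\,\dv g=0\quad\text{in }\Omega.
\]
Therefore $\int_\Omega T:\grad X=0$ for every Lipschitz field $X$ with compact
support in $\Omega$. Take $X=s\,(e^{-t/s}-e^{-\rho/s})_+\,n$ and let
$t\downarrow0$. Dominated convergence gives
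\[
\int_\Omega e^{-\rho/s}\,n\cdot Tn
=-s\int_\Omega(1-e^{-\rho/s})\,T:\grad n\leq2\kappa s\norm{g}^2 ,
\]
with $\kappa$ determined by $d$ and $\sup\abs{\grad n}$. On the other hand, at
every point,
\[
2\abs{Mg}^2\leq2\,g\cdot Mg
=e^{-\rho/s}\bigl(\abs{n}^2\abs{g}^2+n\cdot Tn\bigr)
\leq\abs{g}^2+e^{-\rho/s}\,n\cdot Tn .
\]
Integrating over $\Omega$ proves the lemma.
\end{proof}

\subsection{Coercivity on $H^2\cap H^1_0$.}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
By Lemma~\ref{lmaTangential}, the product rule and the symmetry of $M$,
\[
\norm{g}^2=\ip{\lap u}{Mg}+\ip{2(\del_jM)\del_ju+(\lap M)u}{g}.
\]
Lemma~\ref{lmaRellich} and the Poincar\'e inequality turn this into
\begin{equation}\label{eqnCommutator}
\norm{g}\leq\bigl(\tfrac12+\kappa s\bigr)^{1/2}\norm{\lap u}
+C(\Omega,s)\norm{\grad u}.
\end{equation}
Since $s>0$ is arbitrary, this is the sharp commutator estimate of~\cite{LLP}.
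Fix $s$ with $\kappa s<1/10$. Squaring and using Young's inequality, we find
$\epsilon_0=\epsilon_0(\Omega)>0$ such that
\begin{equation}\label{eqnThreeFifths}
\norm{g}^2\leq\tfrac35\bigl(\norm{\lap u}^2
+\epsilon_0^{-1}\norm{\grad u}^2\bigr).
\end{equation}

Let $q=Q(u)$ and
$D=\norm{\grad u}^2+\epsilon\norm{\lap u}^2+C_\epsilon\norm{\grad q}^2$.
As $\dv u$ has mean zero, \eqref{eqnA} shows that $Q(Au)=-\dv u$, whence
$\ip{q}{Q(Au)}=\ip{\grad q}{u}=\norm{\grad q}^2$. Also
$\ip{u}{g}=\ip{\grad q}{g}$, because $g$ is a gradient. Inserting
$f=Au=-\lap u+g$ in~\eqref{eqnPairing} thus gives the identity
\[
\ip{u}{Au}_\epsilon=D+\ip{\grad q-\epsilon\lap u}{g}.
\]
For $\epsilon\leq\epsilon_0$ and $C_\epsilon\geq3/\epsilon$, Cauchy-Schwarz
and~\eqref{eqnThreeFifths} yield
\[
\norm{\grad q-\epsilon\lap u}^2\leq\bigl(C_\epsilon^{-1}+\epsilon\bigr)D
\leq\frac{4\epsilon}{3}D
\qquad\text{and}\qquad
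\norm{g}^2\leq\frac{3}{5\epsilon}D .
\]
Hence $\ip{u}{Au}_\epsilon\geq(1-\sqrt{4/5}\,)D\geq D/10$, which
is~\eqref{eqnMain}.

For~\eqref{eqnMain2}, the Poincar\'e inequalities
$\norm{u}\leq C\norm{\grad u}$, $\norm{\grad u}\leq C\norm{\lap u}$ and
$\norm{q}\leq C\norm{\grad q}$ give $\ip{u}{u}_\epsilon\leq C(\Omega)D$ term by
term. Lastly, $\ip{\grad u}{\grad u}_\epsilon$ is bounded by a multiple of
$\norm{u}_{H^2}^2$, and $\norm{u}_{H^2}^2\leq C\norm{\lap u}^2\leq CD/\epsilon$
by regularity of the Dirichlet Laplacian \cite[Theorem~8.12]{GT}.
\end{proof}

\begin{remark*}
If $Au$ happens to lie in $H^1$ but not in $H^1_0$, one might try to evaluate
$\ip{u}{Au}_\epsilon$ from~\eqref{eqnIP} instead. This adds the term
$\epsilon\int_{\del\Omega}a\cdot Au$, with $a=\del u/\del\nu$, and no coercivity
estimate can then hold. Indeed, let $\Omega$ be a ball, $u\in V$ a smooth field
with $a\not\equiv0$, and $b$ any smooth field. Add $\rho^2\zeta(k\rho)b$ to $u$,
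where $\zeta\in C_c^\infty(\R)$ equals $1$ near $0$. This perturbation tends to
$0$ in $H^2$ as $k\to\infty$. It lies in $H^2_0$, so it changes neither $a$ nor
the Stokes pressure. Yet it changes the boundary term by
$-2\epsilon\int_{\del\Omega}a\cdot b$, which can be any negative number.
\end{remark*}

\section{Global existence for the extended Navier-Stokes equations.}
\label{sxnExistence}

We now deduce Corollary~\ref{clyExistence}. Fix $\epsilon=\epsilon_0$ and
$C_\epsilon=3/\epsilon$, and let $\norm{\cdot}_\epsilon$ be the norm on $H^1_0$
induced by~\eqref{eqnIP}. It is equivalent to the $H^1$ norm. Constants $C$
depend only on $\Omega$. The linear problem comes first.

\begin{lemma}\label{lmaLinear}
For $w_0\in H^1_0$ and $f\in L^2(0,\infty;L^2)$, the problem $\del_tw+Aw=f$,
$w(0)=w_0$ has a unique global strong solution. It lies in
$C([0,\infty);H^1_0)$ and satisfies
\begin{equation}\label{eqnEnergy}
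\del_t\norm{w}_\epsilon^2+\frac{\epsilon}{10}\norm{\lap w}^2\leq C\norm{f}^2 .
\end{equation}
\end{lemma}

\begin{proof}
We use the following theorem of J.-L.~Lions (see \cite[Theorem~10.9]{Brezis} and
\cite[Lemma~III.1.2]{Temam}). Suppose $V\subset\mathcal H$ is a dense,
continuous inclusion of separable Hilbert spaces, $B$ is a bounded coercive
bilinear form on $V$, $w_0\in\mathcal H$ and $F\in L^2(0,T;V')$. Then there is
exactly one $w\in L^2(0,T;V)\cap H^1(0,T;V')\subset C([0,T];\mathcal H)$ with
$w(0)=w_0$ and
\[
\del_t(\phi,w)_{\mathcal H}+B(w,\phi)=F(\phi)\quad\text{for all }\phi\in V,
\]
and it obeys $\frac12\del_t\norm{w}_{\mathcal H}^2+B(w,w)=F(w)$.

Take $\mathcal H=H^1_0$ with the inner product~\eqref{eqnIP}. Define
$B(w,\phi)=\ip{\phi}{Aw}_\epsilon$ and $F(\phi)=\ip{\phi}{f}_\epsilon$
by~\eqref{eqnPairing}. The form $B$ is bounded, and it is coercive by
Theorem~\ref{thmMain}. Since $\abs{F(w)}\leq C\norm{\lap w}\norm{f}$, the energy
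identity gives~\eqref{eqnEnergy}.

It remains to check that the equation holds in $L^2$. For fixed $t$, the field
$h=w(t)-w_0+\int_0^t(Aw-f)\in L^2$ satisfies $\ip{\phi}{h}_\epsilon=0$ for all
$\phi\in V$. By the Riesz theorem there is $\phi\in H^1_0$ with
$\ip{\phi}{\psi}_\epsilon=\ip{h}{\psi}$ for all $\psi\in H^1_0$. As $Q$ is
bounded on $L^2$, this relation forces $\lap\phi\in L^2$. So $\phi\in V$, and
the relation extends to all $\psi\in L^2$. Choosing $\psi=h$ gives $h=0$.
\end{proof}

Both parts of the corollary are instances of the next statement.

\begin{proposition}\label{ppnStability}
Let $d\in\{2,3\}$, and let $v$ be a global strong solution of~\eqref{eqnENS}
with initial value $v_0$ and $\int_0^\infty\norm{\lap v}^2\,dt\leq R$. There is
$r=r(\Omega,R)>0$ such that~\eqref{eqnENS} has a global strong solution for
every $u_0\in H^1_0$ with $\norm{u_0-v_0}_\epsilon\leq r$.
\end{proposition}

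\begin{proof}
Let $N(a,b)=P(a\cdot\grad b)$. The embeddings $H^2\subset L^\infty$ and
$H^1\subset L^4$ give
\begin{equation}\label{eqnBilinear}
\norm{N(a,b)}+\norm{N(b,a)}\leq C\norm{\lap a}\,\norm{b}_\epsilon
\qquad(a\in V,\ b\in H^1_0).
\end{equation}
Given $f$, let $w$ be the solution from Lemma~\ref{lmaLinear} with
$w_0=u_0-v_0$. Then $u=v+w$ solves~\eqref{eqnENS} provided $f$ is a fixed point
of
\[
\Phi(f)=-N(v,w)-N(w,v)-N(w,w).
\]
For $\lambda>0$, introduce the weight
$m(t)=\exp(-\lambda\int_0^t\norm{\lap v}^2)\in[e^{-\lambda R},1]$ and the norms
\begin{gather*}
\norm{f}_m^2=\int_0^\infty m\norm{f}^2\,dt,\\
E(w)^2=\sup_{t\geq0}\,m\norm{w}_\epsilon^2
+\int_0^\infty m\bigl(\norm{\lap w}^2
+\lambda\norm{\lap v}^2\norm{w}_\epsilon^2\bigr)\,dt .
\end{gather*}
Multiplying~\eqref{eqnEnergy} by $m$ and integrating gives
$E(w)\leq C(\norm{w_0}_\epsilon+\norm{f}_m)$, with $C$ independent of $\lambda$.
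By~\eqref{eqnBilinear},
\[
\norm{N(v,w)+N(w,v)}_m\leq\frac{C}{\sqrt\lambda}E(w),
\qquad
\norm{N(w,\tilde w)}_m\leq Ce^{\lambda R/2}E(w)E(\tilde w).
\]
Fix $\lambda=\lambda(\Omega)$ so large that the first of these bounds is at most
$\frac14(\norm{w_0}_\epsilon+\norm{f}_m)$. The same estimates apply to the
difference of two solutions of the linear problem. Hence there is
$K=K(\Omega,R)$ such that, if $\norm{w_0}_\epsilon$, $\norm{f}_m$ and
$\norm{\tilde f}_m$ are at most $r$, then
\[
\norm{\Phi(f)}_m\leq\frac r2+Kr^2,
\qquad
\norm{\Phi(f)-\Phi(\tilde f)}_m\leq\Bigl(\frac14+Kr\Bigr)\norm{f-\tilde f}_m .
\]
With $r=1/(2K)$, the map $\Phi$ is a contraction of the ball
$\{\norm{f}_m\leq r\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{clyExistence}]
Case (1) is Proposition~\ref{ppnStability} with $v=0$.

In case (2), let $v$ solve the incompressible 2D Navier-Stokes equations with
initial value $v_0=P_0u_0$. By the classical theory~\cite{CF,Temam}, $v$ is a
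global strong solution and
$\int_0^\infty\norm{\lap v}^2\,dt\leq R(\Omega,\norm{v_0}_{H^1})$. Since
$\dv v=0$, it also solves~\eqref{eqnENS}. Next, every mean-zero $h\in L^2$ is
the divergence of some $b\in H^1_0$ with $\norm{\grad b}\leq C\norm{h}$
\cite[Theorem~III.3.1]{Galdi}. Take $h=\dv u_0$. Then $u_0-b$ is divergence
free, and the minimizing property of $P_0$ gives
\[
\norm{\grad(u_0-v_0)}\leq\norm{\grad b}\leq C\norm{\dv u_0}.
\]
So Proposition~\ref{ppnStability} applies once $U_0$ is a small enough multiple
of $r$.

In both cases $v$ and $w$ are continuous in time with values in $H^1_0$, hence
so is $u$. Taking the divergence of~\eqref{eqnENS} shows that $\dv u$ solves the
heat equation in the sense of distributions. It is therefore smooth in
$(0,\infty)\times\Omega$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AWZ}
M.~N. Alhomsi, J.~Wu and X.~Zheng,
\emph{Viscosity in error upper bound for a consistent splitting scheme of the
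Navier-Stokes equations}, arXiv:2606.28800 (2026).

\bibitem{Brezis}
H.~Brezis,
\emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations},
Springer, 2011.

\bibitem{CF}
P.~Constantin and C.~Foias,
\emph{Navier-Stokes Equations}, University of Chicago Press, 1988.

\bibitem{CP}
E.~Cozzi and R.~L. Pego,
\emph{On optimal estimates for the Laplace-Leray commutator in planar domains
with corners}, Proc. Amer. Math. Soc. \textbf{139} (2011), 1691--1706.

\bibitem{Galdi}
G.~P. Galdi,
\emph{An Introduction to the Mathematical Theory of the Navier-Stokes
Equations: Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed.,
Springer, 1983.

\bibitem{GS}
G.~Grubb and V.~A. Solonnikov,
\emph{Boundary value problems for the nonstationary Navier-Stokes equations
treated by pseudo-differential methods}, Math. Scand. \textbf{69} (1991),
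217--290.

\bibitem{IIKPZ}
M.~Ignatova, G.~Iyer, J.~P. Kelliher, R.~L. Pego and A.~D. Zarnescu,
\emph{Global existence for two extended Navier-Stokes systems},
Commun. Math. Sci. \textbf{13} (2015), 249--267; arXiv:1308.4735.

\bibitem{IPZ}
G.~Iyer, R.~L. Pego and A.~Zarnescu,
\emph{Coercivity and stability results for an extended Navier-Stokes system},
J. Math. Phys. \textbf{53} (2012), 115605; arXiv:1202.5671.

\bibitem{LLP0}
J.-G. Liu, J.~Liu and R.~L. Pego,
\emph{Divorcing pressure from viscosity in incompressible Navier-Stokes
dynamics}, arXiv:math/0502549 (2005).

\bibitem{LLP}
J.-G. Liu, J.~Liu and R.~L. Pego,
\emph{Stability and convergence of efficient Navier-Stokes solvers via a
commutator estimate}, Comm. Pure Appl. Math. \textbf{60} (2007), 1443--1487.

\bibitem{LLP2}
J.-G. Liu, J.~Liu and R.~L. Pego,
\emph{Estimates on the Stokes pressure by partitioning the energy of harmonic
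functions}, RIMS K\^oky\^uroku Bessatsu \textbf{B1} (2007).

\bibitem{Rellich}
F.~Rellich,
\emph{Darstellung der Eigenwerte von $\Delta u+\lambda u=0$ durch ein
Randintegral}, Math. Z. \textbf{46} (1940), 635--636.

\bibitem{Temam}
R.~Temam,
\emph{Navier-Stokes Equations: Theory and Numerical Analysis},
AMS Chelsea, 2001.

\end{thebibliography}
\end{document}
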